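\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\Local}{\mathcal{L}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Tori}{\mathcal{T}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Hom}{Hom}

\title{Irreducibility of homological representations\\
of braid groups and Iwahori--Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bigelow used the homology of a configuration space to turn a representation
$V$ of the braid group $B_m$ into a representation $W(V)$ of $B_n$, and showed
that this preserves the quadratic relation of the Iwahori--Hecke algebra. We
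prove his conjecture that $W(D^\mu)=D^\lambda$ whenever $n\ge 2m-1$, over any
field and for every $q\ne0,1$. This bound cannot be lowered to $2m-2$. We also
show that for $n>2m$ the functor $W$ is fully faithful and takes every
irreducible representation of $B_m$ to an irreducible representation of $B_n$.
The proofs rest on two facts that hold for arbitrary $V$: the homology is
concentrated in the middle dimension if $n\ge2m-1$, and is spanned by tori if
$n\ge 2m$.
\end{abstract}

\section{Introduction}

We study representations of braid groups and of Iwahori--Hecke algebras.
Recall that $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$, subject to
\begin{itemize}
\item $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$,
\item $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$.
\end{itemize}
The algebra $\Hecke_n$ has generators $T_1,\dots,T_{n-1}$, subject to the same
relations together with $(T_i+1)(T_i-q)=0$. Over a field, its irreducible
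representations are the non-zero modules $D^\lambda$ of Dipper and James
\cite{DJ86}, indexed by partitions $\lambda$ of $n$.

Bigelow \cite{B04} associated to each representation $V$ of $B_m$ a
representation $W(V)$ of $B_n$. It is the image of homology in Borel--Moore
homology, for the space of configurations of $m$ points in an $n$--times
punctured disk, with coefficients twisted by $V$ and $q$. His main theorem
says that if $V$ comes from $\Hecke_m$ and has an invariant non-singular
Hermitian form, then $W(V)$ comes from $\Hecke_n$. It does not identify
$W(V)$. He conjectured that $W(D^\mu)=D^\lambda$, where $\mu$ is obtained from
$\lambda$ by deleting the first row.

Our main results are as follows. They hold over any field, for any $q\ne0,1$,
and no Hermitian form is needed.
\begin{itemize}
\item Bigelow's conjecture is true whenever $n\ge2m-1$, that is, whenever
$\lambda_1+1\ge\lambda_2+\lambda_3+\cdots$ (Theorem \ref{thm:conj}).
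\item If $n\ge 2m$ and $V$ is \emph{any} irreducible representation of $B_m$,
then $W(V)$ is irreducible or zero. Unless $n=2m$ and $q=-1$, the functor $W$
is fully faithful, so $W(V)$ is non-zero and determines $V$
(Theorem \ref{thm:irred}).
\item If $n\ge2m$ then the converse of Bigelow's theorem holds: $W(V)$ comes
from $\Hecke_n$ if and only if $V$ comes from $\Hecke_m$
(Theorem \ref{thm:converse}).
\end{itemize}

Section \ref{sec:construction} recalls the construction. Section
\ref{sec:structure} shows that for $n\ge2m-1$ the homology is concentrated in
the middle dimension, whatever $V$ may be, and so is an exact functor of $V$.
Section \ref{sec:tori} shows that for $n\ge 2m$ it is spanned by products of
figure eights. The main results are deduced in Sections \ref{sec:irred} and
\ref{sec:hecke}. Section \ref{sec:conclusion} contains examples and questions.
One example shows that $2m-1$ cannot be replaced by $2m-2$ in Theorem
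\ref{thm:conj}.

The closest earlier work is that of Lawrence \cite{La}, which gives the
conjecture for generic complex $q$. The partitions $(n)$, $(n-1,1)$ and
$(n-2,2)$ are treated in \cite{B03,B04}, the last with some restriction on
$q$. Godfard \cite{Go} realizes the genus zero $\mathrm{SO}(3)$ quantum
representations, at roots of unity of odd order, in the homology of the same
spaces with rank one coefficients. The quadratic relation is studied
algebraically in \cite{BT} and, for a related construction, in \cite{Ne}. For
one-dimensional $V$ and generic parameters, concentration in the middle
dimension goes back to Kohno \cite{Ko}, and irreducibility was proved in a
quantum group model by Jackson and Kerler \cite{JK}. Hoang \cite{Ho} computes
the homology for certain non-generic rank one coefficients. The advantage of
our approach is that it asks nothing of the parameter, the characteristic or
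the dimension of $V$. In this respect Theorem \ref{thm:irred} is an analogue
of the theorem of Katz \cite{Ka} that middle convolution preserves
irreducibility. The disadvantage is the lower bound on $n$, which is absent
from \cite{La}. Below this bound we prove only that a non-zero $D^\lambda$
occurs exactly once in $W(D^\mu)$ (Lemma \ref{lem:once}).

The following notation is used in all sections.
\begin{itemize}
\item $R$ is a commutative ring in which $q$ and $1-q$ are invertible. We
write $K$ for $R$ when it is a field. We assume $m,n\ge1$, the case $m=0$
being trivial.
\item $\tau_1,\dots,\tau_{m-1}$ are the generators of $B_m$, and
$\Lambda=RB_m$. A \emph{unit} is an invertible element of a braid group
algebra.
\item $\Delta_i\in B_n$ and $\delta_j\in B_m$ are the full twists on the first
$i$ and the first $j$ strands.
\item $D$ is the closed unit disk, and $D_n$ is $D$ with real interior points
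$p_1<\dots<p_n$ removed. The generators $\sigma_i$ and $\tau_i$ are
counterclockwise half twists.
\item $\alpha_i$ is the open vertical segment from the lower half of
$\partial D$ up to $p_i$, and $\beta_i$ is the one from $p_i$ up to the upper
half of $\partial D$.
\item $C_m(X)$ is the space of $m$--element subsets of $X$, and
$\Nat=\{0,1,2,\dots\}$.
\end{itemize}

\section{The construction}\label{sec:construction}

Let $V$ be a left $\Lambda$--module. Let $C=C_m(D_n)$, with a base point
consisting of $m$ points on the lower half of $\partial D$. A loop in $C$
determines a braid $g\in\pi_1(C_m(D))=B_m$, and an integer $w$, the total
winding number of its points around the punctures. Let $\Local$ be the local
system with fiber $V$ in which transport along this loop is $q^wg$. Put
$$H(V)=H_m(C;\Local),\qquad
G(V)=H_m^\BM(C,\partial C;\Local)=H_m^\BM(\mathring C;\Local),$$
where $\mathring C$ is the interior of $C$. A braid in $B_n$ acts on these
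modules by way of the lift to $\Local$ that fixes the fiber over the base
point. Bigelow's representation $W(V)$ is the image of the natural map
$H(V)\to G(V)$. All three modules are functors of $V$.

\begin{lem}\label{lem:twist}
The full twist $\Delta_n$ acts on $H(V)$ and on $G(V)$ as the map induced by
the automorphism $q^{nm}\delta_m$ of $V$.
\end{lem}

\begin{proof}
Represent $\Delta_n$ by a Dehn twist in a collar of $\partial D$. It is
isotopic to the identity within the collar if $\partial D$ is allowed to
rotate. Over the configurations that avoid the collar, its lift to $\Local$ is
transport along the loop that rotates all $m$ points once around the disk.
This loop has $w=nm$ and $g=\delta_m$.
\end{proof}

\section{The structure of $H(V)$ and $G(V)$}\label{sec:structure}

For $\pi\in\Nat^n$, let $U_\pi$ be the set of configurations consisting of
$\pi_i$ points on $\beta_i$ for each $i$. It is an open ball of dimension
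$|\pi|=\sum\pi_i$. Define $A_\pi$ in the same way using the $\alpha_i$.

\begin{defn}
A sequence $\pi\in\Nat^n$ is \emph{admissible} if each of its initial segments
has at least as many entries equal to $0$ as entries equal to $1$.
\end{defn}

\begin{thm}\label{thm:vanish}
Suppose $n\ge2m-1$, and let $V$ be any $\Lambda$--module. Then $H_i(C;\Local)$
and $H_i^\BM(\mathring C;\Local)$ vanish for $i\ne m$. Furthermore
$$G(V)=\bigoplus_\pi U_\pi\otimes V,$$
where $\pi$ runs over the $\binom{n+m-2}{m}$ admissible sequences with
$|\pi|=m$, and intersection with these $U_\pi$ is an isomorphism from $H(V)$
to $\bigoplus_\pi V$. In particular $H$ and $G$ are exact functors.
\end{thm}

Reflection in the real axis shows that the same is true with $A_\pi$ in place
of $U_\pi$. The proof occupies the rest of this section.

\subsection{A chain complex}

We use cells of Fox--Neuwirth type \cite{FN}; compare \cite{ETW,Go,Ho}. Cut
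$D$ along the $\beta_i$ and parametrize the result by a square, whose left and
right edges are collapsed to $-1$ and $1$. The bottom edge is the lower half
of $\partial D$. The top edge follows the upper half of $\partial D$, with a
detour down and back up each $\beta_i$. Consider the configurations with
$\pi_i$ points on each $\beta_i$, whose remaining points occupy exactly $r$
horizontal lines of the open square, with $k_1,\dots,k_r\ge1$ points on these
lines from top to bottom. They form an open ball of dimension $m+r$. These
cells partition $\mathring C$. A cell has a face where two adjacent lines
merge, and a face where the highest line reaches the top edge. The rest of its
boundary is at infinity.

Let $P$ be the cellular Borel--Moore complex for $V=\Lambda$. It is a complex
of free right $\Lambda$--modules, and $P\otimes_\Lambda V$ computes
$H_*^\BM(\mathring C;\Local)$. By Poincar\'e duality,
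$$H_i(C;\Local)=H^{2m-i}_c(\mathring C;\Local)
=H^{2m-i}(\Hom_\Lambda(P,V)).$$
In this last formula $P$ is to be formed with $q^{-1}$ in place of $q$, and
$V$ is made a right module by inverting braids. Since $1-q^{-1}$ is also
invertible, everything we prove about $P$ applies to both versions, and we do
not distinguish them in the notation. There are no cells of dimension less
than $m$. Thus a class $z\in H(V)$ is determined by its intersections
$z_\pi\in V$ with the $U_\pi$, which we call its \emph{coordinates}.

Let $N_j$ be the free right $RB_j$--module on the $U_\pi$ with $|\pi|=j$, and
let $N=\bigoplus_j N_j$. Choose lifts of the cells so that the points on
$\beta_1,\dots,\beta_n$ and then those on the successive lines correspond to
successive blocks of strands. Then $P$ is a sum of copies of
$N_j\otimes_{RB_j}\Lambda$, spanned by symbols $(x;k_1,\dots,k_r)$ with
$x\in N_j$ and $j+k_1+\dots+k_r=m$. The two kinds of face give
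\begin{equation}\label{eq:boundary}
\partial(x;k_1,\dots,k_r)=\pm(F_{k_1}x;k_2,\dots,k_r)
+\sum_{i=1}^{r-1}(x;k_1,\dots,k_i+k_{i+1},\dots,k_r)\,s_i.
\end{equation}
Here $s_i$ is a signed sum of braids shuffling the two merging lines, and
$F_k\colon N_j\to N_{j+k}$ is the $RB_j$--linear map that pushes a line of $k$
points onto the top edge. Let $F_0$ be the identity. The equation
$\partial^2=0$ shows that $F_lF_kx$ is a right multiple of $F_{k+l}x$.

We need only one property of $F_k$. If $x$ is a cell of degree $j$ for the
first $n-1$ punctures, let $xa_i$ be its product with $i$ points on $\beta_n$,
and extend this notation linearly. When a line of $k$ points is pushed onto
the top edge, the rightmost $l$ points land on $\beta_n$, for some $l$, and
the others land on the earlier segments. The two groups move independently, so
\begin{equation}\label{eq:leibniz}
F_k(xa_i)=\sum_{l=0}^k\bigl((F_{k-l}x)a_{i+l}\bigr)c_l.
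\end{equation}
The coefficient $c_l$ involves only the last $i+k$ strands, and depends only
on $i,j,k,l$. The coefficient $c_0$ is a unit, since it merely moves one block
of strands past another. If $i=0$ then $c_1$ is also a unit. Indeed, a single
point can land on $\beta_n$ from either side. The two contributions have
opposite orientations and differ by a loop around $p_n$, so their sum is $1-q$
times a unit.

\subsection{Strings and boxes}

A \emph{submodule} of $N$ is a family of $RB_j$--submodules of the $N_j$ that
is closed under all $F_k$. For a subquotient $X$ of $N$, formula
\eqref{eq:boundary} defines a complex $P(X)$. This is exact in $X$ because
$\Lambda$ is free over $RB_j$. Its lowest homology is
$$Q(X)=H_m(P(X))=X_m\Big/\sum_{k\ge1}(F_kX_{m-k})\Lambda.$$
Call $X$ \emph{good} if $Q(X)$ is free and $P(X)$ has no other homology. If
$X'\subset X$ and $X/X'$ is good, then the long exact sequence shows that
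\begin{equation}\label{eq:split}
0\to Q(X')\to Q(X)\to Q(X/X')\to0
\end{equation}
is split exact. If $X'$ is also good then so is $X$.

\begin{defn}
A subquotient $X$ is a \emph{string of type $(j,d)$} with generator
$x\in X_j$ if $X_{j+k}$ is free of rank one on $F_kx$ for $0\le k\le d$, and
$X$ is zero in all other degrees.
\end{defn}

\begin{lem}\label{lem:string}
If $X$ is a string of type $(j,d)$ then $Q(X)$ is free on the generator when
$j=m$, and is zero otherwise. If $2j+d\ge2m-1$ then $X$ is good.
\end{lem}

\begin{proof}
The first statement is immediate, and so is the second when $j\ge m$. Suppose
$j<m$, so that $j+d\ge m$. The complex $P(X)$ has basis
$(F_kx;k_1,\dots,k_r)$, and the elements with $k\ge1$ span a subcomplex. The
first term of \eqref{eq:boundary} is, up to sign, a bijection from the basis
elements with $k=0$ to those with $k\ge1$. Thus $P(X)$ is the mapping cone of
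an isomorphism, and is acyclic.
\end{proof}

The maps $F_k$ never decrease an entry of $\pi$. Therefore, given intervals
$I_1,\dots,I_n$ in $\Nat$, the $U_\pi$ with $\pi\in I_1\times\dots\times I_n$
form a basis for a subquotient of $N$. We call it a \emph{box}.

\begin{defn}
A box is \emph{elementary} if each $I_i$ is either $\{0,1\}$ or a single
point. Its \emph{level} is then the sum of $1$ for each interval $\{0,1\}$ and
$2k$ for each interval $\{k\}$. A sequence $\pi$ in an elementary box is
\emph{ballot} if its subsequence indexed by the $i$ with $I_i=\{0,1\}$ is
admissible.
\end{defn}

The next lemma is modeled on the Clebsch--Gordan rule for $\mathfrak{sl}_2$.

\begin{lem}\label{lem:box}
Let $X$ be an elementary box of level $\ell$. Then $Q(X)$ is spanned by the
$U_\pi$ with $\pi$ ballot and $|\pi|=m$. If $\ell\ge2m-1$ then $X$ is good and
these form a basis of $Q(X)$.
\end{lem}

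\begin{proof}
By Lemma \ref{lem:string}, it suffices to filter $X$ by strings, one for each
ballot $\pi$, with generator $U_\pi$ and type $(|\pi|,\ell-2|\pi|)$. Note that
$\ell-2|\pi|$ is the number of zeros minus the number of ones in the
positions where $I_i=\{0,1\}$.

Use induction on $n$, starting from $n=0$, where $N$ is a string of type
$(0,0)$. By \eqref{eq:leibniz}, a filtration for the first $n-1$ intervals
induces a filtration of $X$. Consider a piece of it that comes from a string
of type $(j,d)$, with basis $x_k=F_kx_0$. This piece has basis $x_ka_i$ for
$0\le k\le d$ and $i\in I_n$.

If $I_n=\{i\}$ then $F_k(x_0a_i)$ is $x_ka_i$ times a unit, so the piece is a
string of type $(j+i,d)$.

If $I_n=\{0,1\}$ then for $k\ge 1$ there are units $u,u',u''$, depending on
$k$, such that
$$F_k(x_0a_0)=(x_ka_0)u+(x_{k-1}a_1)u',\qquad F_k(x_0a_1)=(x_ka_1)u''.$$
Here $x_k=0$ for $k>d$. Hence $x_0a_0$ generates a string of type $(j,d+1)$.
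The quotient by this string has basis $x_ka_1$ for $0\le k\le d-1$. It is zero
if $d=0$, and otherwise is a string of type $(j+1,d-1)$ generated by $x_0a_1$.
This matches the rule for extending a ballot sequence: one may always append
$0$, and one may append $1$ exactly when $d>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
The complex $P$ is that of the box $[0,m]^n$. Cut each interval into
$\{0,1\},\{2\},\dots,\{m\}$. This filters the box by elementary boxes of level
at least $n$, whose ballot sequences are exactly the admissible ones. By Lemma
\ref{lem:box}, $P$ is a finite free resolution of the free module on the
admissible $U_\pi$, placed in degree $m$. It is therefore homotopy equivalent
to this module. Apply $-\otimes_\Lambda V$ and $\Hom_\Lambda(-,V)$. The rank
is the alternating count of cells, which is the coefficient of $t^m$ in
$(1-t)^{-n}\sum_r(-t/(1-t))^r=(1-t)^{1-n}$.
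\end{proof}

\section{Tori}\label{sec:tori}

In a small neighborhood of an arc joining two punctures, draw a figure eight
that winds positively around one puncture and negatively around the other.
Given $m$ disjoint arcs with distinct endpoints, the product of the figure
eights is an immersed torus in $C$. The local system $\Local$ is trivial on
it, so each $v\in V$ gives a class in $H(V)$. We call these classes
\emph{tori}. Their span $\Tori$ is invariant under $B_n$.

\begin{thm}\label{thm:tori}
If $n\ge2m$ then $H(V)$ is spanned by tori, for every $\Lambda$--module $V$.
\end{thm}

For a box $X$, let $Z(X)=\Hom_\Lambda(Q(X),V)$. An element of $Z(X)$ is a
family of coordinates $z_\pi$, for $\pi$ in the box with $|\pi|=m$, satisfying
the relations that define $Q(X)$. If $X$ is elementary, it is determined by
its ballot coordinates.

For $\bk\in\Nat^n$ and $J\subset\{1,\dots,n\}$, let $X(\bk,J)$ be the box with
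$I_i=\{k_i\}$ for $i\in J$ and $I_i=[0,k_i]$ otherwise. Then
$$H_{\le\bk}=Z(X(\bk,\emptyset))$$
consists of those $z\in H(V)$ with $z_\pi=0$ unless $\pi_i\le k_i$ for all
$i$. Since $X(\bk,J)$ is a submodule of $X(\bk,\emptyset)$, there is a
restriction map $H_{\le\bk}\to Z(X(\bk,J))$.

\begin{lem}\label{lem:extend}
Suppose $n\ge2m$. The restriction map is surjective in each of the following
cases.
\begin{itemize}
\item[(i)] No $k_i$ is zero.
\item[(ii)] Exactly one $k_i$ is zero, and $k_i\ge2$ for all $i\in J$.
\end{itemize}
\end{lem}

\begin{proof}
Add the elements $i$ of $J$ one at a time. This filters
$X(\bk,\emptyset)/X(\bk,J)$ by boxes in which one interval is $[0,k_i-1]$, and
each other interval is $[0,k_{i'}]$, or is $\{k_{i'}\}$ with $i'\in J$. In
both cases at most one interval in such a box is $\{0\}$. Thus it is filtered
by elementary boxes of level at least $n-1\ge2m-1$, and is good. Now use
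\eqref{eq:split}.
\end{proof}

Let $X$ be an elementary box and let $\pi$ be ballot, with $|\pi|=m$. Among
the positions with $I_i=\{0,1\}$, work from left to right, matching each $1$
to the nearest unmatched $0$ on its left. Join matched punctures by disjoint
arcs in the lower half of $D$, and take the product of the figure eights. For
each interval $I_i=\{k\}$, add $k$ stationary points on $\beta_i$. The result
is a torus in the manifold of configurations with exactly these numbers of
points on these $\beta_i$. This manifold is a union of cells, and intersection
with a lift of the torus is a cellular cocycle on it. Each figure eight meets
only the two $\beta_i$ at the ends of its arc, once each. Thus the cocycle is
an element of $Z(X)$. We call it a \emph{planar} element. If every $I_i$ is
$\{0,1\}$ then it lies in $\Tori$.

\begin{lem}\label{lem:planar}
For an elementary box $X$, the planar elements span $Z(X)$.
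\end{lem}

\begin{proof}
The coordinate of the above element at $\pi$ can be any $v\in V$. Its other
non-zero coordinates are at sequences obtained from $\pi$ by moving ones to
the left. By triangularity, a sum of planar elements can have any prescribed
ballot coordinates.
\end{proof}

We also need the effect of $\sigma_j$ on coordinates. Up to sliding endpoints
along $\partial D$, the braid $\sigma_j^{-1}$ takes $\beta_j$ to
$\beta_{j+1}$. It takes $\beta_{j+1}$ to an arc that leaves $p_j$, passes
under $p_{j+1}$, and rises on the right of $\beta_{j+1}$. Push this arc onto
$\beta_j$ and the two sides of $\beta_{j+1}$. Displaying only the entries in
positions $j$ and $j+1$, we obtain
\begin{equation}\label{eq:sigma}
(\sigma_jz)_{(a,b)}=\sum_{l=0}^b d_l\,z_{(b-l,a+l)}
\end{equation}
for some $d_l\in\Lambda$ that do not depend on $z$. If $a=0$ then $d_1$ is a
unit, for the same reason as $c_1$ in \eqref{eq:leibniz}. In particular
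$\sigma_j$ maps $H_{\le(\dots,k,0,\dots)}$ into $H_{\le(\dots,0,k,\dots)}$. By
the mirror image argument, $\sigma_j^{-1}$ maps the second of these into the
first.

\begin{proof}[Proof of Theorem \ref{thm:tori}]
Define the \emph{excess} of $\pi$ to be $\sum\max(\pi_i-1,0)$. Let $H^{(s)}$
be the set of $z\in H(V)$ whose non-zero coordinates all have excess at most
$s$. By Lemma \ref{lem:planar}, $H^{(0)}\subset\Tori$. Let $s\ge1$ and assume
$H^{(s-1)}\subset\Tori$. We show in two steps that $H^{(s)}\subset\Tori$.

First suppose $\bk$ has excess $s$ and exactly one zero entry. We claim that
$H_{\le\bk}\subset\Tori$. Braids move the zero entry to any position. We may
therefore assume that the entries in positions $j,j+1$ are $(0,k)$, with
$k\ge2$. Let $J=\{i:k_i\ne1\}$. For $\pi$ in the box $X(\bk,J)$, let $\pi'$ be
the result of replacing these two entries by $(k-1,1)$. Define $\bk'$
similarly. It has excess $s-1$ and no zero entry. The boxes $X(\bk,J)$ and
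$X(\bk',J)$ are elementary of level at least $n$, and $\pi\mapsto\pi'$ is a
bijection between their ballot sequences.

Let $z\in H_{\le\bk}$. For $z'\in H_{\le\bk'}$ and $\pi$ in $X(\bk,J)$, only
the term $l=1$ survives in \eqref{eq:sigma}. Thus $(\sigma_jz')_\pi$ is a unit
times $z'_{\pi'}$. By Lemmas \ref{lem:box} and \ref{lem:extend}(i), we can
choose $z'$ so that
$$y=z-\sigma_jz'$$
vanishes at every ballot sequence of $X(\bk,J)$. By \eqref{eq:sigma}, if
$y_\pi\ne0$ then
\begin{equation}\label{eq:support}
\pi_j\le1,\qquad \pi_j+\pi_{j+1}\le k,\qquad
\pi_i\le k_i\ \text{ for } i\ne j,j+1.
\end{equation}
A sequence that satisfies \eqref{eq:support}, and is entrywise at least some
sequence in $X(\bk,J)$, itself lies in $X(\bk,J)$. Hence the coordinates of
$y$ in this box form an element of $Z(X(\bk,J))$. They are therefore all zero.
Every other sequence satisfying \eqref{eq:support} has excess less than $s$.
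Thus both $y$ and $z'$ lie in $H^{(s-1)}$, and $z\in\Tori$ as claimed.

Now let $z\in H^{(s)}$. The sequences of excess $s$ are partitioned by the
elementary boxes $X(\bk,J)$, where $\bk$ has excess $s$ and no zero entry, and
$J=\{i:k_i\ge2\}$. Since $z$ has no coordinates of larger excess, it restricts
to an element of $Z(X(\bk,J))$ for each such box. An element of $H_{\le\bk}$
vanishes on all these boxes except $X(\bk,J)$. By Lemma \ref{lem:planar} and
the induction hypothesis, it is enough to extend each planar element of
$Z(X(\bk,J))$ to an element of $\Tori\cap H_{\le\bk}$.

A planar element has $2(m-\sum_{i\in J}k_i)$ matched positions. This is less
than $n-|J|$, because $J$ is not empty. Let $j\notin J$ be unmatched, and let
$\bk''$ be $\bk$ with its $j$th entry changed to zero. The planar element lies
in $Z(X(\bk'',J))$. By Lemma \ref{lem:extend}(ii) it extends to an element of
$H_{\le\bk''}$, and this lies in $\Tori$ by the first step.
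\end{proof}

\section{Irreducibility}\label{sec:irred}

We first factor the map $H(V)\to G(V)$ through a module in which it is easy to
compute. The bases involved are well known; see \cite{AP,B04,Ma}.

Let $C^-$ and $C^+$ be the spaces of $m$ points in the interior of $D_n$
together with, respectively, the open lower and open upper half of
$\partial D$. In $C^-$ the lowest line of a cell may lie on the bottom edge of
the square. Each cell with $r\ge1$ thus becomes a closed half-space, which
contributes nothing to Borel--Moore homology or to compactly supported
cohomology. Only the $U_\pi$ remain. This has two consequences. First, by
reflection,
$$\hat M(V)=H_m^\BM(C^+;\Local)=\bigoplus_{|\pi|=m}A_\pi\otimes V.$$
The map $H(V)\to G(V)$ factors equivariantly through $\hat M(V)$, and
$\hat M(V)\to G(V)$ is onto. Second, by Poincar\'e--Lefschetz duality, a class
in $H_m(C^-,\partial C^-;\Local)$ is determined by its intersections with the
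$U_\pi$. Let $\ell_i$ be an arc with both ends on the lower half of
$\partial D$ that runs counterclockwise around $\alpha_i$ and $p_i$. Let
$L_\pi$ be the product of $\pi_i$ nested copies of each $\ell_i$. It meets
$U_\pi$ once and misses the other $m$--cells. So, with suitable lifts,
\begin{equation}\label{eq:expand}
z\in H(V)\quad\text{maps to}\quad\sum_\pi L_\pi\otimes z_\pi\in\hat M(V).
\end{equation}

A product of arcs that start on the lower half of $\partial D$ will be lifted
to $\Local$ by using its initial configuration as base point. For a single
point, pushing arcs onto the $\alpha_i$ gives the Burau formulas
\begin{equation}\label{eq:burau}
\ell_i=(1-q)\alpha_i,\qquad \sigma_i\alpha_i=\alpha_{i+1},\qquad
\sigma_i\alpha_{i+1}=q\alpha_i+(1-q)\alpha_{i+1}.
\end{equation}
They remain valid after taking a product with cells in the rest of the disk.

\begin{thm}\label{thm:irred}
Let $K$ be a field, $q\ne0,1$, and $n\ge2m$.
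\begin{itemize}
\item[(a)] If $V$ is an irreducible $KB_m$--module then every non-zero
$B_n$--submodule of $G(V)$ contains $W(V)$. In particular $W(V)$ is
irreducible or zero.
\item[(b)] If $n>2m$ or $q\ne-1$ then
$\Hom_{B_m}(V,V')\to\Hom_{B_n}(W(V),W(V'))$ is bijective for all
$KB_m$--modules $V,V'$. In particular $W(V)\ne0$ if $V\ne0$.
\end{itemize}
\end{thm}

The argument follows the pattern of the Picard--Lefschetz proof that vanishing
cohomology is irreducible, and of James's submodule theorem \cite{Ja}.

\begin{proof}
Let $\gamma_i=\alpha_{2i}-\alpha_{2i-1}$, which is the class of the interval
$(p_{2i-1},p_{2i})$. Define
$$t\colon V\to G(V),\qquad t(v)=(\gamma_1\times\dots\times\gamma_m)\otimes v.$$
Call the torus associated with these intervals the standard torus. By
\eqref{eq:burau} its $i$th figure eight has class $(1-q)\gamma_i$, so its
lifts map onto $t(V)$. The braid group is transitive on isotopy classes of
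systems of $m$ disjoint arcs with distinct endpoints. By Theorem
\ref{thm:tori}, $t(V)$ therefore generates $W(V)$.

The braid $\hat\tau_i=\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$
exchanges $\gamma_i$ and $\gamma_{i+1}$ counterclockwise without turning
either of them. It reverses the orientation of the product. The two points
involved perform the braid $\tau_i$, and each makes a half turn around two
punctures. Thus
\begin{equation}\label{eq:cable}
\hat\tau_i\,t(v)=t(-q^2\tau_iv).
\end{equation}

Let $\eta=(\sigma_1-1)(\sigma_3-1)\cdots(\sigma_{2m-1}-1)$. Its factors
commute, and the $i$th factor kills $A_\pi$ if $\pi_{2i-1}=\pi_{2i}=0$. As
there are only $m$ points, $\eta$ kills $A_\pi$ unless
$\pi_{2i-1}+\pi_{2i}=1$ for $i=1,\dots,m$. By \eqref{eq:burau},
$$(\sigma_{2i-1}-1)\alpha_{2i-1}=\gamma_i,\qquad
(\sigma_{2i-1}-1)\alpha_{2i}=-q\gamma_i.$$
The $i$th figure eight meets each of $\alpha_{2i-1}$ and $\alpha_{2i}$ once.
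The two intersection numbers are also in the ratio $1:-q$, because the figure
eight misses an arc around both punctures, whose class is
$(1-q)(\alpha_{2i}+q\alpha_{2i-1})$. It follows that
\begin{equation}\label{eq:PL}
\eta w=t(\phi(w))\qquad\text{for all }w\in G(V),
\end{equation}
where $\phi\colon G(V)\to V$ is intersection with the standard torus, suitably
normalized.

To prove (a), let $Y\subset G(V)$ be a submodule and $0\ne w\in Y$. The
intersection pairing identifies $\Hom_K(G(V),K)$ with $H(V^*)$, formed with
$q^{-1}$. By Theorem \ref{thm:tori}, some torus pairs non-trivially with $w$.
Hence $\phi(bw)\ne0$ for some $b\in B_n$. By \eqref{eq:PL}, $t^{-1}(Y)$ is
non-zero. By \eqref{eq:cable} it is a submodule of $V$, so it is all of $V$.
Thus $Y$ contains $t(V)$, and so contains $W(V)$.

To prove (b), we first show that $t$ is injective and $\phi(W(V))=V$. If
$q\ne-1$, both follow from $\phi(t(v))=(-1-q)^mv$. If $n>2m$, use the shifted
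intervals $(p_{2i},p_{2i+1})$ for $i=1,\dots,m$. Their torus meets
$\gamma_1\times\dots\times\gamma_m$ in exactly one point, so $t$ is injective.
Their product, whose lifts lie in $W(V)$, meets the standard torus in exactly
one point, so $\phi(W(V))=V$.

By \eqref{eq:PL}, $t$ is now an isomorphism from $V$ to $\eta W(V)$. A
homomorphism $f\colon W(V)\to W(V')$ therefore satisfies $ft=tg$ for a unique
linear map $g\colon V\to V'$. By \eqref{eq:cable}, $g$ commutes with $B_m$.
Finally $f=W(g)$, since $t(V)$ generates $W(V)$.
\end{proof}

\section{Representations of the Iwahori--Hecke algebra}\label{sec:hecke}

Following \cite{B04}, we let $B_m$ act on $\Hecke_m$--modules by
$\tau_i=-T_i^{-1}$, and let $B_n$ act on $\Hecke_n$--modules by
$\sigma_i=qT_i^{-1}$. The quadratic relations become
$$(\tau_i-1)(q\tau_i+1)=0,\qquad(\sigma_i-1)(\sigma_i+q)=0.$$

\subsection{The quadratic relation}

We need two formulas for a pair of points. Let $\tau$ be the half twist of
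these points, and let $\alpha_i^{(2)}$ be the cell of two points on
$\alpha_i$. The first formula is the key calculation in Bigelow's proof of
\cite[Theorem 5.1]{B04}:
\begin{equation}\label{eq:bigelow}
\alpha_i\times\ell_i=\alpha_i^{(2)}(1+q\tau)(1-\tau)u,
\end{equation}
where $u$ is a unit of $R[\tau^{\pm1}]$. Briefly, the two sides of $\ell_i$
give two squares, with the same orientation and with lifts differing by
$q\tau$. Each square consists of two copies of $\alpha_i^{(2)}$, with opposite
orientations and with lifts differing by $\tau^{\pm1}$.

Next, $\sigma_i$ takes $\alpha_i$ to $\alpha_{i+1}$, and takes $\alpha_{i+1}$
to $\ell_{i+1}$ followed by $\alpha_i$. Transport along $\ell_{i+1}$ around
the other point is $q\tau$, and exchanging two factors reverses orientation.
Hence
\begin{equation}\label{eq:two}
\sigma_i(\alpha_i\times\alpha_{i+1})=-(\alpha_i\times\alpha_{i+1})q\tau
+\alpha_{i+1}^{(2)}(1+q\tau)(1-\tau)u.
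\end{equation}

Let $M(V)\subset\hat M(V)$ be the sum of the $A_\pi\otimes V$ with
$\pi\in\{0,1\}^n$. Let $\mathbf 1$ be the module of rank one on which each
$T_i$ acts as $q$.

\begin{lem}\label{lem:induced}
Let $V$ be an $\Hecke_m$--module. Then $M(V)$ is a $B_n$--submodule of
$\hat M(V)$, naturally isomorphic to the $\Hecke_n$--module induced from the
$\Hecke_m\otimes\Hecke_{n-m}$--module $V\otimes\mathbf 1$. The image of any
$z\in H(V)$ lies in $M(V)$, and is non-zero if $z_\pi\ne0$ for some
$\pi\in\{0,1\}^n$.
\end{lem}

\begin{proof}
The right side of \eqref{eq:bigelow} and the last term of \eqref{eq:two} now
vanish. Thus $\sigma_i$ acts as $1$ on the summands of $M(V)$ with
$\pi_i+\pi_{i+1}=0$, by \eqref{eq:burau} on those with $\pi_i+\pi_{i+1}=1$,
and as some $-q\tau_j$ on the rest. In each case
$(\sigma_i-1)(\sigma_i+q)=0$. On the summand $\pi=(1,\dots,1,0,\dots,0)$ we
have $\sigma_i=-q\tau_i=qT_i^{-1}$ for $i<m$, and $\sigma_i=1$ for $i>m$. So
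this summand is $V\otimes\mathbf 1$. By \eqref{eq:burau}, the positive braids
of the minimal coset representatives carry it isomorphically onto the various
summands. This identifies $M(V)$ with the induced module.

In \eqref{eq:expand}, a term with some $\pi_i\ge2$ vanishes, by
\eqref{eq:burau} and \eqref{eq:bigelow} applied to the two innermost copies of
$\ell_i$. In every other term, $L_\pi$ is $A_\pi$ times a unit.
\end{proof}

\begin{thm}\label{thm:converse}
If $V$ is an $\Hecke_m$--module then $W(V)$ is an $\Hecke_n$--module. If
$n\ge2m$ then the converse holds.
\end{thm}

\begin{proof}
The first statement, which is Bigelow's theorem over the ring $R$, holds
because $W(V)$ is a subquotient of $M(V)$.

For the converse we may assume $m\ge2$. Let
$h=(\sigma_{2m-1}-1)(\sigma_{2m-1}+q)$. Join $p_1$ to $p_{2m}$, and $p_{2i}$
to $p_{2i+1}$ for $0<i<m$, by disjoint arcs in the lower half of $D$. Let
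$w\in\hat M(V)$ be the image of a lift of the resulting torus. By
\eqref{eq:expand} it is a sum of $2^m$ terms $A_\pi\otimes v_\pi$, one for
each choice of an endpoint of every arc. Any one $v_\pi$ can be prescribed.

By \eqref{eq:burau}, $h$ kills all terms except those with
$\pi_{2m-1}=\pi_{2m}=1$. Thus $hw$ involves only sequences
$$(0,\ \epsilon_1,1-\epsilon_1,\ \dots,\ \epsilon_{m-2},1-\epsilon_{m-2},\
0,\ a,2-a,\ 0,\dots,0)$$
with $\epsilon_i\in\{0,1\}$ and $a\in\{0,1,2\}$. These are all admissible. If
$h$ kills $W(V)$, then Theorem \ref{thm:vanish} shows that all their
coefficients vanish.

Put $i=2m-1$. The coefficient of $\alpha_i^{(2)}$ in
$\sigma_i\alpha_{i+1}^{(2)}$ is a unit, since the arc $\sigma_i\alpha_{i+1}$
is pushed onto $\alpha_i$ exactly once. Applying \eqref{eq:two} twice, we see
that the coefficient of $\alpha_i^{(2)}$ in $h(\alpha_i\times\alpha_{i+1})$ is
a unit times $(1+q\tau)(1-\tau)$. So the terms with $a=2$ give
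$(1+q\tau_{m-1})(1-\tau_{m-1})V=0$. The other $\tau_j$ are conjugate to
$\tau_{m-1}$.
\end{proof}

\subsection{The irreducible representations}

Let $K$ be a field and let $e\ge2$ be the multiplicative order of $q$,
possibly infinite. A partition is \emph{$e$--regular} if no part is repeated
$e$ times. The \emph{content} of the node in row $r$ and column $c$ is $c-r$.
Write $c(\nu)$ for the sum of the contents of $\nu$, and $\rhd$ for strict
dominance. If $\nu\rhd\lambda$ then $c(\nu)>c(\lambda)$. We use the following
standard facts from \cite{DJ86,DJ87}.
\begin{itemize}
\item The permutation module $M^\lambda$ is induced from the module
$\mathbf 1$ of a parabolic subalgebra. Up to isomorphism it does not depend on
the order of the parts. It has a unimodular invariant symmetric form. The
Specht submodule $S^\lambda$ is a free direct summand over the ground ring,
and is compatible with base change. Hence
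$\bar S^\lambda=M^\lambda/(S^\lambda)^\perp$ is free and compatible with base
change. By definition $D^\lambda$ is the image of
$S^\lambda\to\bar S^\lambda$.
\item Over $K$, the module $D^\lambda$ is non-zero exactly when $\lambda$ is
$e$--regular. It is then irreducible and occurs once in $M^\lambda$. All other
composition factors of $M^\lambda$ are $D^\nu$ with $\nu\rhd\lambda$. If $q$
is an indeterminate then $\Hecke_n$ is semisimple and $D^\lambda=S^\lambda$.
\item The elements $q^{1-i}T_{i-1}\cdots T_1T_1\cdots T_{i-1}$ act
triangularly on $S^\nu$, in a basis indexed by the standard tableaux. The
diagonal entry is $q$ raised to the content of the node labeled $i$.
\end{itemize}

By a \emph{weight} we mean a list of simultaneous eigenvalues for the
commuting braids $\Delta_1,\dots,\Delta_n$, or $\delta_1,\dots,\delta_m$. By
the last fact, the weights of a Specht module are indexed by its standard
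tableaux. If the first $i$ nodes of the tableau have shape $\nu$, the $i$th
eigenvalue is
$$q^{\binom i2-c(\nu)}\ \text{ for }\Delta_i,\qquad\text{or}\qquad
q^{-\binom i2-c(\nu)}\ \text{ for }\delta_i.$$
Suppose $\nu$ has $i$ nodes, and deleting its first row leaves a partition
$\nu^-$ with $j$ nodes. Then $c(\nu)=\binom{i-j}2+c(\nu^-)-j$, so
\begin{equation}\label{eq:content}
ij-\tbinom j2-c(\nu^-)=\tbinom i2-c(\nu).
\end{equation}
From now on $\lambda$ is a partition of $n$, and $\mu=\lambda^-$ is a
partition of $m$.

\begin{lem}\label{lem:once}
If $\lambda$ is $e$--regular then $D^\lambda$ occurs exactly once as a
composition factor of $W(D^\mu)$. No inequality between $n$ and $m$ is
required.
\end{lem}

\begin{proof}
If $q$ has infinite order, take $e$ in this proof to be any integer greater
than $n$. Label the nodes $(r,c)$ of $\lambda$ in increasing order of
$r+(e-1)(c-1)$, breaking ties by putting lower nodes first. This is the
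\emph{ladder tableau} of $\lambda$. Call its weight the ladder weight. If a
standard tableau of shape $\nu$ has the same sequence of contents modulo $e$,
then $\nu\unlhd\lambda$. This is \cite[Lemma 3.2]{KN}, transposed, and goes
back to \cite[Section 6.2]{LLT}. Hence the ladder weight occurs in no $D^\nu$
with $\nu\rhd\lambda$. Since it occurs in $S^\lambda$, it occurs in
$D^\lambda$.

Let $V=D^\mu$. By Lemma \ref{lem:induced}, $M(V)$ is a subquotient of
$M(M^\mu)\cong M^\lambda$. So at most one of its composition factors has the
ladder weight, and that factor is $D^\lambda$. It suffices to find the ladder
weight in the image of $H(V)\to M(V)$ and in the image of $M(V)\to G(V)$. For
then $D^\lambda$ occurs in the first image and not in the kernel of the second
map.

Deleting the first row of the ladder tableau of $\lambda$ and renumbering
gives that of $\mu$. Let $v\in V$ be a simultaneous eigenvector with the
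ladder weight of $\mu$. Let $i_1<\dots<i_m$ be the labels outside the first
row of $\lambda$. Draw disjoint figure eights $E_1,\dots,E_m$ as follows. The
curve $E_j$ consists of two circles $\omega_j$ and $\omega'_j$ centered on the
real axis. The circle $\omega_j$ is small and encloses $p_{i_j}$. The circle
$\omega'_j$ touches $\omega_j$ at its leftmost point, and encloses
$p_1,\dots,p_{i_j-1}$ and $E_1,\dots,E_{j-1}$. Moving the $j$th point
counterclockwise around these circles has monodromy $q$ and
$q^{i_j-1}\delta_j\delta_{j-1}^{-1}$, respectively. Let $\xi_j$ be the
eigenvalue of the latter on $v$. Then $v$ spans a rank one local system on
$E_1\times\dots\times E_m$, and
$$z=\prod_{j=1}^m\bigl((1-\xi_j)\omega_j-(1-q)\omega'_j\bigr)\otimes v$$
is a cycle.

We check that $\xi_j\ne1$. Suppose $i_j$ labels the node $(r,c)$, and let
$a=i_j-j$ be the number of smaller labels in the first row. The content of
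this node in $\mu$ is $c-r+1$, so $\xi_j=q^{(a-1)-(c-r)}$. Move the node up
$e-1$ rows and right one column, repeatedly, until it reaches a node $(r',c')$
with $2\le r'\le e$. This preserves both $r+(e-1)(c-1)$ and the content modulo
$e$. Since $\lambda$ is $e$--regular, $(r',c')$ is in $\lambda$, and hence so
is $(1,c')$. From the order of the labels, $a=c'$. Thus
$(a-1)-(c-r)\equiv r'-1\not\equiv0\pmod e$.

For each $i$ there is a circle that encloses exactly $p_1,\dots,p_i$ and
misses all the figure eights. Suppose it encloses $j$ of them. As in Lemma
\ref{lem:twist}, the twist $\Delta_i$ about this circle multiplies $z$ by the
eigenvalue of $q^{ij}\delta_j$ on $v$. By \eqref{eq:content}, $z$ is an
eigenvector with the ladder weight of $\lambda$.

Let $\pi\in\{0,1\}^n$ have its ones in positions $i_1,\dots,i_m$. The curve
$E_j$ misses $\beta_i$ for $i>i_j$, and meets $\beta_{i_j}$ once, at a point
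of $\omega_j$. So $z$ meets $U_\pi$ in one point, and $z_\pi$ is a unit times
$\prod(1-\xi_j)v$. By Lemma \ref{lem:induced}, $z$ has non-zero image in
$M(V)$. This deals with the first image.

Now repeat the construction with $q^{-1}$ and an eigenvector of $V^*$ with the
inverse weight. We obtain a linear form on $G(V)$ that is an eigenvector with
the inverse of the ladder weight. The cycle also meets $A_\pi$ in one point,
so this form does not vanish on the image of $M(V)$. Therefore the ladder
weight occurs in the second image.
\end{proof}

\begin{thm}\label{thm:conj}
Let $K$ be a field and $q\ne0,1$. Let $\lambda$ be a partition of $n$, and let
$\mu=(\lambda_2,\lambda_3,\dots)$ be a partition of $m$. If $n\ge2m-1$ then
$W(D^\mu)\cong D^\lambda$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:once}, it is enough to show that $W(D^\mu)$ is a subquotient
of $D^\lambda$. Let $\Oh$ be the localization of $K[x]$ at $(x-q)$, with Hecke
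parameter $x$. Both $x$ and $1-x$ are invertible, so our results apply with
$R=\Oh$. Regard modules over $K$ as modules over $\Oh$. We have maps
$$S^\mu_\Oh\twoheadrightarrow D^\mu\hookrightarrow\bar S^\mu_K.$$
Since $H$ and $G$ are exact by Theorem \ref{thm:vanish}, $W(D^\mu)$ is the
image of $H(S^\mu_\Oh)\to G(\bar S^\mu_K)$. By naturality and Lemma
\ref{lem:induced}, this map is a composition
$$H(S^\mu_\Oh)\xrightarrow{\ f\ }M(M^\mu_\Oh)\cong M^\lambda_\Oh
\xrightarrow{\ g\ }G(\bar S^\mu_\Oh)\longrightarrow G(\bar S^\mu_K).$$

Both $S^\mu_\Oh$ and $\bar S^\mu_\Oh$ are lattices in $S^\mu_{K(x)}$, so
$\delta_m$ acts on them as the scalar $x^{-\binom m2-c(\mu)}$. By Lemma
\ref{lem:twist} and \eqref{eq:content}, $\Delta_n$ acts on $H(S^\mu_\Oh)$ and
$G(\bar S^\mu_\Oh)$ as $\theta=x^{\binom n2-c(\lambda)}$. Over $K(x)$ we have
$M^\lambda=S^\lambda\oplus(S^\lambda)^\perp$, where the second summand is a
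sum of modules $S^\nu$ with $\nu\rhd\lambda$. So $\Delta_n-\theta$ is zero on
the first summand and invertible on the second.

It follows that the image of $f$ lies in
$M^\lambda_\Oh\cap S^\lambda_{K(x)}=S^\lambda_\Oh$. It also follows that $g$
maps $(S^\lambda_\Oh)^\perp$ to a torsion module. But $G(\bar S^\mu_\Oh)$ is
free over $\Oh$ by Theorem \ref{thm:vanish}, so $g$ kills
$(S^\lambda_\Oh)^\perp$. The map $M^\lambda_\Oh\to G(\bar S^\mu_K)$ therefore
factors through $\bar S^\lambda_K$. Thus $W(D^\mu)$ is a subquotient of the
image of $S^\lambda_\Oh\to\bar S^\lambda_K$, which is $D^\lambda$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We end with two families of examples, a test of the bound in Theorem
\ref{thm:conj}, and the questions that we have not settled.

\subsection{Partitions with two rows}

If $\lambda=(n-m,m)$ then $n\ge2m$. So Bigelow's conjecture holds for all
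partitions with two rows, over every field and for every $q\ne0,1$. Here $V$
is one-dimensional, with $\tau_i=-q^{-1}$. More generally, suppose
$\lambda_i+1\ge\lambda_{i+1}+\lambda_{i+2}+\cdots$ for every $i$. Then
$D^\lambda$ is obtained from the trivial representation by applying $W$ once
for each row, as proposed in \cite{B04}.

\subsection{The Lawrence representations}

Let $V=K$, with each $\tau_i$ acting by the same non-zero scalar. Then $G(V)$
is a form of Lawrence's two-parameter representation, and for $m=2$ of the
Lawrence--Krammer representation. It is reducible for certain values of the
parameters. If $n>2m$, Theorem \ref{thm:irred} shows that for all values with
$q\ne1$ it has a unique irreducible submodule, namely $W(V)$. In particular it
is always indecomposable.

\subsection{The partition $(2,2,2)$}

Let $q$ have order three and let $\lambda=(2,2,2)$, so that $m=4$ and
$n=6=2m-2$. Then $D^\lambda=0$, while $D^{(2,2)}$ is the one-dimensional
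module with $T_i=-1$. Thus $V=D^{(2,2)}$ is the trivial representation of
$B_4$. We show that $W(V)\ne0$.

Run the arguments of Section \ref{sec:structure} with all braids set equal to
$1$. For a single puncture, sorting the points of a line by the side from
which they land shows that $F_kU_{(0)}$ is a non-zero multiple of
$$\sum_{l=0}^k(-1)^{\binom l2}\binom kl_{-1}(-q^{\pm1})^l\,U_{(k)}
=\prod_{i=0}^{k-1}\bigl(1-(-1)^iq^{\pm1}\bigr)U_{(k)}.$$
Here the Gaussian binomial coefficient at $-1$ is the signed count of
shuffles. The product is non-zero, so $N$ is a string of infinite length. For
any $n$, the first case in the proof of Lemma \ref{lem:box} then filters $N$
by infinite strings generated by the $U_\pi$ with $\pi_1=0$. Hence these cells
in degree four, and likewise the corresponding $A_\pi$, are a basis of $G(V)$.
The corresponding coordinates on $H(V)$ are arbitrary.

Take $n=5$ for the moment. The sequence $(0,1,1,1,1)$ shows that
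$H(V)\to M(V)$ and $M(V)\to G(V)$ are both non-zero. By the branching rule,
$M(V)$ is filtered by $S^{(1^5)}$ and $S^{(2,1^3)}$, on which $\Delta_5$ acts
by the distinct scalars $q^{20}$ and $q^{15}$. It acts on $H(V)$ and $G(V)$ by
$q^{20}$. So the first map is onto the one-dimensional summand $S^{(1^5)}$,
and the second map kills the other summand. Their composition is therefore
non-zero. Finally, regard $D_5$ as a subdisk of $D_6$. Borel--Moore classes
restrict to open subsets, so the same cycle gives a non-zero element of $W(V)$
for $n=6$.

\subsection{Open questions}

\begin{itemize}
\item Does Theorem \ref{thm:irred}(a) hold when $n=2m-1$?
\item What are the composition factors of $W(D^\mu)$ when $n\le2m-2$?
\end{itemize}

In the first question, Theorem \ref{thm:vanish} still applies, and $W(V)$ is
irreducible or zero when $V$ is an irreducible $\Hecke_m$--module. But there
are too few punctures for a torus to exist, so other generators would be
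needed.

In the second, the proof of Theorem \ref{thm:conj} uses the bound on $n$ only
through Theorem \ref{thm:vanish}. Any composition factor other than
$D^\lambda$ must therefore be accounted for by homology outside the middle
dimension.

\end{document}
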